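# The exact size of the exceptional set of multifractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayache showed that the pointwise Hölder exponent of multifractional Brownian motion can be random. He bounded from below, with positive probability, the dimension of the set of exceptional times. We determine the sharp dimension for every continuous Hurst function and every order of exceptionality. For periodic Hurst functions the formula holds almost surely. For Hurst functions of Weierstrass or Takagi type with exponent $\alpha$, almost surely every open interval that meets the exceptional set meets it in dimension exactly $1-\alpha$.

## 1. Introduction

Let $W$ be a two-sided Brownian motion, and put
$$B(t,\theta)=\int_{\mathbb R}\big[(t-x)_+^{\theta-1/2}-(-x)_+^{\theta-1/2}\big]\,dW(x),\qquad B_j=\partial_\theta^jB .$$
Given a continuous $H:\mathbb R\to(0,1)$, multifractional Brownian motion (mBm) is $X(t)=B(t,H(t))$. The pointwise Hölder exponent of a continuous function $f$ is
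$$\alpha_f(t)=\sup\{\alpha\ge0: f(s)-f(t)=o(|s-t|^\alpha)\text{ as }s\to t\}.$$
We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$.

At a fixed $t>0$, almost surely $\alpha_X(t)=\min(H(t),\alpha_H(t))$; see [He, Ba]. The *exceptional set* is
$$\mathcal E=\{t>0:\ \alpha_X(t)\ne\min(H(t),\alpha_H(t))\}.$$
Let $N(t)$ be the order of vanishing of $B_1(t,\cdot)$ at $H(t)$. Put
$$Z_k=\{t>0:N(t)=k\},\qquad Z_{\ge k}=\{t>0:N(t)\ge k\}.$$

### Known results

Ayache [A, Theorem 2.5] assumes $\alpha_H<H<2\alpha_H$ on an open interval $J$. He proves that $\mathcal E\cap J=Z_{\ge1}\cap J$ and that, for each $\eta>0$,
$$\mathbb P\big(\dim(\mathcal E\cap J)\ge1-\eta-\inf_JH\big)>0.\tag{1.1}$$

Balança [Ba] obtained the exponent without this assumption: almost surely,
$$\alpha_X(t)=\min\big(H(t),(N(t)+1)\alpha_H(t)\big)\quad\text{for all }t>0.\tag{1.2}$$
His normalisation of $B$ differs from ours, so we include a short proof in Section 4. By (1.2),
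$$\mathcal E=Z_{\ge1}\cap E_*,\qquad E_*=\{t>0:0<\alpha_H(t)<H(t)\}.$$

Esser, Jaffard and Vedel [EJV] recently constructed a different Gaussian process, a lacunary wavelet series, whose exceptional set almost surely has dimension one. Its multifractal spectrum is deterministic.

To my knowledge, the dimensions of $\mathcal E$ and of the sets $Z_k$ have not been determined for irregular $H$.

### New results

For $0<a\le1$, an *$a$-box of width* $\rho\le1$ is a rectangle $[t,t+\rho]\times[\theta,\theta+\rho^a]$. The parabolic dimension $\dim_aA$ is the infimum of the $D>0$ for which $A$ has covers by $a$-boxes with $\sum\rho_i^D$ arbitrarily small [TW]. We set $\dim_a\emptyset=-\infty$. Write $\operatorname{Gr}(E)=\{(t,H(t)):t\in E\}$, and define
$$\Delta_k(E)=\sup_{t>0}\ \lim_{r\downarrow0}\Big[\dim_{H(t)}\operatorname{Gr}\big(E\cap(t-r,t+r)\big)-kH(t)\Big]\quad(k\ge1),\qquad \Delta_0(E)=\dim E.$$

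**Theorem 1.** Let $H:\mathbb R\to(0,1)$ be continuous, let $E\subset(0,\infty)$ be Borel, and let $k\ge1$.

1. Almost surely $\dim(Z_{\ge k}\cap E)\le\Delta_k(E)$. In particular, this set is empty if $\Delta_k(E)<0$.
2. If $\Delta_k(E)>0$, then $\operatorname{ess\,sup}\dim(Z_k\cap E)=\Delta_k(E)$.
3. If $\Delta_k(E)>0$ and both $H$ and $E$ are $1$-periodic, then almost surely
$$\dim(Z_k\cap E)=\dim(Z_{\ge k}\cap E)=\Delta_k(E).$$
4. Let $J\subset(0,\infty)$ be a compact interval. Then $\mathbb P(Z_{\ge1}\cap J=\emptyset)>0$. If $U\subset J$ is an open interval and $0<\gamma<\Delta_k(U)$, then
$$\mathbb P\big(\gamma\le\dim(Z_k\cap J)\le\Delta_k(U)\big)>0.$$

Part 4 shows that the essential supremum in part 2 cannot in general be replaced by an almost sure value.

**Corollary 2.** Fix an interval $J\subset(0,\infty)$ and $h\ge0$. Put $E_{k,h}=\{t\in J:\min(H(t),(k+1)\alpha_H(t))=h\}$. Almost surely,
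$$\dim(\mathcal E\cap J)\le\Delta_1(E_*\cap J),\qquad \dim\{t\in J:\alpha_X(t)=h\}\le\sup_{k\ge0}\Delta_k(E_{k,h}).$$
Each right side, when positive, is the essential supremum of the left side. If moreover $H$ is $1$-periodic and $J=(0,\infty)$, it is the almost sure value.

A graph over an interval has parabolic dimension at least $1$, so Corollary 2 contains (1.1). In the critical case $\Delta_k(E)=0$, we do not decide whether $Z_k\cap E$ is empty.

We say that $H$ is of *Weierstrass type with exponent* $\alpha\in(0,1)$ if
$$H(t)=\sum_{n\ge0}q^{-n\alpha}g(q^nt),\qquad \alpha<H<1,\qquad \dim\operatorname{Gr}([0,1])=2-\alpha,$$
where $q\ge2$ is an integer and $g$ is Lipschitz and $1$-periodic. For all $\alpha\in(0,1)$ and $c_1\ne0$, the dimension condition is known to hold in these cases:

- $g=c_0+c_1\cos2\pi t$ [S];
- $g$ is real analytic and $H$ is not [RS];
- $q=2$ and $g=c_0+c_1\operatorname{dist}(t,\mathbb Z)$, the Takagi functions [BHR].

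**Theorem 3.** Let $H$ be of Weierstrass type with exponent $\alpha$. For every open interval $J\subset(0,\infty)$ and every $k\ge1$,
$$\Delta_k(J)=1-\alpha-(k-1)\inf_JH.\tag{1.3}$$
Moreover, almost surely, for all open intervals $J\subset(0,\infty)$ simultaneously,
$$\mathcal E\cap J=\emptyset\qquad\text{or}\qquad\dim(\mathcal E\cap J)=1-\alpha,$$
and the second alternative holds whenever $\inf J=0$.

**Examples.**

(a) Ayache's own example [A, Remark 2.6], with $\zeta\equiv1/4$, is a Takagi function with $\alpha=1/4$ and $\min H=1/3$. On $(0,1)$, (1.1) gives dimension at least $2/3-\eta$ with positive probability. Theorem 3 gives dimension exactly $3/4$ with probability one.

(b) Take $H$ of Weierstrass type with $\alpha=1/10$ and range $[2/5,1/2]$. Almost surely, $\alpha_X$ takes exactly the four values $0.1,\,0.2,\,0.3,\,0.4$ on $(0,\infty)$, on sets of dimensions $1,\,0.9,\,0.5,\,0.1$. On $[1,2]$ the spectrum itself is random: by Theorem 1(4), the support of the law of $\dim\{t\in[1,2]:\alpha_X(t)=0.3\}$ contains $[0.4,0.5]$.

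(c) Let $H$ be continuous and $1$-periodic, and let it agree on disjoint intervals with Weierstrass-type functions of exponents $\alpha_n\to0$. Then $\dim\mathcal E=1$ almost surely. So the phenomenon of [EJV] also occurs for mBm.

### Method

Parabolic dimension has been used for Brownian and fractional Brownian images and hitting problems [KX, PS, EH], and for the graph of mBm [Ba]. Here the coordinates $B_1,\dots,B_k$ are strongly dependent, and changing $\theta$ moves this vector in only one direction to first order. We therefore modify the classical second-moment construction [K, A], keeping only zeros at which $B_{k+1}$ is bounded away from $0$. Two nearby zeros of this kind must lie in a common parabolic box, up to a constant.

For Theorem 3, we show that a simple zero forces polynomially many crossings at small scales. Each crossing gives a fresh chance of producing a large zero set. We then show that every multiple zero is a limit of simple zeros.

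## 2. Preliminaries

Let $\mathcal F_t$ be the completed $\sigma$-field generated by the increments of $W$ on $(-\infty,t]$. Events such as $\{\dim(Z_k\cap E)>\gamma\}$ are measurable, since by Frostman's lemma they are projections of Borel sets.

Comparing covers gives
$$\dim_aA\le\dim_bA\le\dim_aA+b-a\qquad(0<a<b\le1),\tag{2.1}$$
and $\dim_1=\dim$. We use Frostman's lemma for the metric $\max(|t-s|^a,|\theta-\theta'|)$ [Ho]: if $A$ is Borel and $\dim_aA>D>0$, then some compact subset of $A$ carries a probability measure giving mass at most $C\rho^D$ to every $a$-box of width $\rho$.

By [A, Theorem 2.1], $B$ has a version that is $C^\infty$ in $\theta$ and almost surely satisfies, on compact sets and for all $j\ge0$ and $\eta>0$,
$$|B_j(t,\theta)-B_j(s,\theta')|\le C(\omega)\big(|t-s|^{\max(\theta,\theta')-\eta}+|\theta-\theta'|\big).\tag{2.2}$$
The kernel of $B$ is smooth in $\theta$ as an element of $L^2$. Hence $B_j$ is the Wiener integral of the differentiated kernel.

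Fix $k\ge1$ and $0<a<b<1$. Let $K=I\times\Lambda$ be a compact rectangle with $I\subset(0,\infty)$, $|I|\le1$ and $\Lambda\subset(a,b)$. For a function $V$ on $K$, put
$$\vec V=(V,\partial_\theta V,\dots,\partial_\theta^{k-1}V),\qquad
\|V\|=\max_{j\le k+1}\Big(\sup_K|\partial_\theta^jV|+\sup_{s\ne t,\ \theta}\frac{|\partial_\theta^jV(t,\theta)-\partial_\theta^jV(s,\theta)|}{|t-s|^a}\Big).$$
We use the maximum norm on $\mathbb R^k$.

By (2.2), $B$ and $B_1$ have more regularity than this norm requires, so they are Gaussian vectors in a separable subspace. Their norms have all moments by Fernique's theorem, and their conditional expectations exist in that space. For $\sigma\ge0$ let
$$R^\sigma=B-\mathbb E[B\mid\mathcal F_\sigma],\qquad\text{so that}\qquad R^\sigma(t,\theta)=\int_\sigma^t(t-x)^{\theta-1/2}dW(x)\quad(t\ge\sigma).$$

A *model field* on $K$ is a field
$$V=P+R,\qquad R=(u+v\partial_\theta)R^\sigma,$$
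where $P$ is deterministic, $\|P\|<\infty$, $0\le\sigma<\min I$ and $1\le u^2+v^2\le2$. We put $\delta=\min(1,\min I-\sigma)$. Conditionally on $\mathcal F_\sigma$, the field $uB+vB_1$ is a model field. By Jensen's inequality, $\mathbb E\|R\|^2$ is bounded independently of $\sigma,u,v$.

**Lemma 4.** Let $0\le s<t\le s+1$, $\theta\in\Lambda$, $u^2+v^2\ge1$ and $R=(u+v\partial_\theta)R^s$. Then
$$\det\operatorname{Cov}\vec R(t,\theta)\ge c\,(t-s)^{2kb},\qquad c=c(k,\Lambda,b)>0.$$

*Proof.* Put $\rho=t-s$. The matrix is the Gram matrix in $L^2(0,\rho)$ of the functions
$$y^{\theta-1/2}(u+v\log y)\log^jy,\qquad 0\le j<k.$$
Let $G_\theta(u,v)$ be its determinant when $\rho=1$. This function is jointly continuous and homogeneous of degree $2k$ in $(u,v)$. By linear independence it is positive for $(u,v)\ne0$.

Substituting $y=\rho z$ and making a unipotent triangular change of basis shows that the determinant for general $\rho$ is $\rho^{2k\theta}G_\theta(u+v\log\rho,v)$. This is at least $c\rho^{2k\theta}(1+|\log\rho|)^{-2k}$. The result follows because $\max\Lambda<b$. ∎

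Let $V$ be a model field. By Lemma 4, the density $f_p$ of $\vec V(p)$ is at most $C\delta^{-kb}$. For $p=(t,\theta)$ and $p'=(s,\theta')$, conditioning at the earlier of the two times gives
$$\mathbb P\big(|\vec V(p)|\le\varepsilon,\ |\vec V(p')|\le\varepsilon\big)\le C\delta^{-kb}\varepsilon^{2k}\max(|t-s|,\varepsilon^{1/b})^{-kb}.\tag{2.3}$$

Let $\zeta=(\operatorname{Cov}\vec R(p))^{-1/2}\vec R(p)$. The field $R-\sum_i\zeta_i\,\mathbb E[\zeta_iR]$ is independent of $\zeta$, and $\|\mathbb E[\zeta_iR]\|^2\le\mathbb E\|R\|^2$. Therefore
$$\mathbb E\big[\|V\|\ \big|\ \vec V(p)\big]\le\|P\|+C_k(1+|\zeta|)(\mathbb E\|R\|^2)^{1/2}.\tag{2.4}$$

## 3. A truncated second-moment estimate

Let $V$ be a model field on $K$, and let $A\subset K$ be compact. Let $\mathcal Z$ be the projection to the time axis of
$$\{p\in A:\ \vec V(p)=0,\ \partial_\theta^kV(p)\ne0\}.$$
Call $M\ge1$ *admissible* if, for each $p\in A$ and all $x$ sufficiently close to $0$,
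$$\mathbb P\big(|\partial_\theta^kV(p)|\ge1/M,\ \|V\|\le M\ \big|\ \vec V(p)=x\big)\ge\tfrac12 .$$

**Proposition 5.** Suppose $A$ lies over a time interval of length $\ell\le1$. Let $\mu$ be a probability measure on $A$ giving mass at most $C_\mu\rho^D$ to every $a$-box of width $\rho\le\ell$, where $D>kb$. Let $M$ be admissible and put $m_1=\inf_{p\in A}f_p(0)$. Then
$$\mathbb P(\dim\mathcal Z\ge D-kb)\ge\frac{m_1^2}{4m_2},$$
where $m_2$ may be taken to be either of
$$\text{(a)}\quad C_M\,\delta^{-kb}C_\mu\ell^{D-kb},\qquad\qquad\text{(b)}\quad C\delta^{-kb}\iint|t-s|^{-kb}\,d\mu\,d\mu .$$
Here $C$ depends only on $k,\Lambda,b$, and $C_M$ depends only on these and on $D,M$.

*Proof.* Define
$$G_p^\varepsilon=\{|\vec V(p)|\le\varepsilon,\ |\partial_\theta^kV(p)|\ge1/M,\ \|V\|\le M\},\qquad\nu_\varepsilon(dp)=\varepsilon^{-k}\mathbf 1_{G_p^\varepsilon}\,\mu(dp).$$
By admissibility and Fatou's lemma, $\liminf_{\varepsilon\to0}\mathbb E\nu_\varepsilon(A)\ge m_1$. By (2.3), $\mathbb E\nu_\varepsilon(A)^2$ is at most (b).

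Partition $\Lambda$ into $n_0\le2M^2+1$ intervals of length at most $1/(2M^2)$. Let $\nu_\varepsilon^i$ be the restriction of $\nu_\varepsilon$ to the $i$-th horizontal strip.

Take $\varepsilon\le\ell^b$. Suppose that $p=(t,\theta)$ and $p'=(s,\theta')$ lie in one strip and that $G_p^\varepsilon\cap G_{p'}^\varepsilon$ occurs. Since $|\partial_\theta^{k+1}V|\le M$, we have $|\partial_\theta^kV(t,\cdot)|\ge1/(2M)$ between $\theta$ and $\theta'$. With $\rho=\max(|t-s|,\varepsilon^{1/b})$, the mean value theorem gives
$$|\theta-\theta'|\le2M\,|\partial_\theta^{k-1}V(t,\theta)-\partial_\theta^{k-1}V(t,\theta')|\le2M(2\varepsilon+M|t-s|^a)\le6M^2\rho^a .$$
For fixed $p$, the points $p'$ that satisfy this inequality and $2^{-n-1}\ell<\rho\le2^{-n}\ell$ lie in $O(M^2)$ $a$-boxes of width $2^{-n}\ell$. Summing (2.3) over $n$ gives, for $0\le\gamma<D-kb$,
$$\mathbb E\sum_i\iint\rho^{-\gamma}\,d\nu_\varepsilon^i\,d\nu_\varepsilon^i\le C_{M,\gamma}\,\delta^{-kb}C_\mu\ell^{D-kb-\gamma}.\tag{3.1}$$
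Taking $\gamma=0$ and using Cauchy–Schwarz shows that $\mathbb E\nu_\varepsilon(A)^2$ is also at most (a).

The Paley–Zygmund inequality now yields
$$\liminf_{\varepsilon\to0}\mathbb P(\nu_\varepsilon(A)\ge m_1/2)\ge m_1^2/(4m_2).$$
Fix $0<\gamma<D-kb$ and $\eta>0$. By Markov's inequality and the reverse Fatou lemma, the following holds with probability at least $m_1^2/(4m_2)-\eta$: along some sequence $\varepsilon\to0$, we have $\nu_\varepsilon(A)\ge m_1/2$ and the sum in (3.1) stays bounded.

On this event the masses are bounded, since $\rho\le1$. So for some $i$, a subsequence of $\nu_\varepsilon^i$ converges weakly to a nonzero measure $\nu$. By continuity, $\nu$ is carried by $A\cap\{\vec V=0,\ |\partial_\theta^kV|\ge1/M\}$. Passing to the limit with a fixed truncation of the kernel, and then removing the truncation, gives $\iint|t-s|^{-\gamma}d\nu\,d\nu<\infty$. Hence $\dim\mathcal Z\ge\gamma$. Let $\eta\downarrow0$ and $\gamma\uparrow D-kb$. ∎

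**Lemma 6.** If $\|P\|\le L$, then there are an admissible $M$ and a positive lower bound for $m_1$ that depend only on $L,K,\sigma,k,a,b$.

*Proof.* The covariance matrix of $(\vec V(p),\partial_\theta^kV(p))$ has bounded entries. By Lemma 4 with $k+1$ in place of $k$, its determinant is bounded below. Its eigenvalues are therefore bounded above and below.

It follows that $f_p(0)$ is bounded below, that $\zeta$ is bounded on $\{|\vec V(p)|\le1\}$, and that the conditional density of $\partial_\theta^kV(p)$ given $\vec V(p)$ is bounded. Together with (2.4), this shows that the conditional probability in the definition of admissibility is at least $1-C/M$. ∎

## 4. Arbitrary Hurst functions

### Proof of Theorem 1(1)

Fix $\gamma\ge0$ with $\gamma>\Delta_k(E)$. By (2.1), every $t_0>0$ has a compact neighbourhood $I$ such that, for suitable $a,b,\Lambda$,
$$H(I)\subset\Lambda\subset(a,b),\qquad\dim_a\operatorname{Gr}(E\cap I)<\gamma+ka.$$
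Cover $\operatorname{Gr}(E\cap I)$ by $a$-boxes $Q_i$ that meet $K$ and satisfy $\sum\rho_i^{\gamma+ka}\le\eta$. Choose $p_i\in Q_i\cap K$.

Suppose $\|B_1\|\le M$. If $Q_i\cap K$ contains a zero of $\vec B_1=(B_1,\dots,B_k)$, then $|\vec B_1(p_i)|\le2M\rho_i^a$. By Lemma 4, this inequality has probability at most $C\rho_i^{ka}$. Hence
$$\mathbb E\Big[\mathbf 1_{\{\|B_1\|\le M\}}\sum_{i:\ Q_i\cap K\text{ contains a zero}}\rho_i^\gamma\Big]\le C\eta .$$
Let $\eta\to0$ and then $M\to\infty$. Almost surely, $Z_{\ge k}\cap E\cap I$ has dimension at most $\gamma$, and it is empty if $\gamma=0$. Countably many such intervals $I$ cover $(0,\infty)$. ∎

### Proof of (1.2)

For a compact interval $I$ we have $\Delta_k(I)\le2-k\min_IH$, which is negative for large $k$. So almost surely $N(t)<\infty$ for all $t>0$. Taylor's formula and (2.2) give, for some $\beta\ne0$ and every $\eta>0$,
$$X(s)-X(t)=(\beta+o(1))(H(s)-H(t))^{N(t)+1}+O(|s-t|^{H(t)-\eta}).$$
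This proves (1.2) once we know that $\alpha_X\le H$ everywhere.

For that we use the Dvoretzky–Erdős–Kakutani argument. Let $H<b<b'$ on a compact interval $I$, and fix $m>1/(b'-b)$. If $\alpha_X(t)>b'$ at an interior point of $I$, then for all large $n$ some $m$ consecutive increments of $X$ on $I\cap n^{-1}\mathbb Z$ are at most $n^{-b'}$ in modulus. By Lemma 4 and successive conditioning, this has probability $O(n^{1-m(b'-b)})\to0$. Take all rational $I,b,b'$. ∎

### Proof of Theorem 1(2)

Let $0<\gamma<\Delta_k(E)$. By (2.1), we can choose $a,b$ close together and a small interval $I$ with
$$H(I)\subset\Lambda\subset(a,b),\qquad\dim_a\operatorname{Gr}(E\cap I)>D:=\gamma+kb.$$
Let $\mu_0$ be a Frostman measure of exponent $D$ on a compact subset of this graph. Apply Proposition 5 and Lemma 6 to $B_1$, conditionally on $\mathcal F_\sigma$. For every $\sigma\in[0,\min I)$ we get
$$\mathbb P\big(\dim(Z_k\cap E\cap I)\ge\gamma\ \big|\ \mathcal F_\sigma\big)>0\quad\text{a.s.}\tag{4.1}$$
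Together with part 1, this proves part 2. ∎

### Proof of Theorem 1(3)

After restricting and renormalising, we may assume that $\mu_0$ lies over an interval $[j,j+1]$ with $j$ an integer. For an integer $T\ge3$, average the $T$ integer translates of $\mu_0$ that lie over $[i,i+1]$, $2T\le i<3T$. Push this average forward by $(t,\theta)\mapsto(t/T,\theta)$. The result is a probability measure $\mu_T$ on $[2,3]\times\Lambda$.

An $a$-box of width $\rho$ pulls back to a union of $T$ such boxes, each of which meets at most three translates. So $\mu_T$ satisfies the box condition with constant $3C_{\mu_0}$, independently of $T$.

Let $B^T$ be the field built from the Brownian motion $T^{-1/2}W(T\,\cdot)$. Then $B(Ts,\theta)=T^\theta B^T(s,\theta)$, and so
$$\frac{B_1(Ts,\theta)}{T^\theta\log T}=B^T(s,\theta)+\frac{B_1^T(s,\theta)}{\log T}.$$
Division by $T^\theta\log T$ does not change orders of vanishing in $\theta$. Given $\mathcal F_T$, the right side is a model field on $[2,3]\times\Lambda$ with $\sigma=1$. Its conditional mean $P_T$ satisfies $\sup_T\mathbb E\|P_T\|<\infty$.

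Let $S=\{\dim(Z_k\cap E)\ge\gamma\}$. By periodicity, Proposition 5 and Lemma 6,
$$\mathbb P(S\mid\mathcal F_T)\ge c(L)>0\qquad\text{on }\{\|P_T\|\le L\}.$$
By Fatou's lemma, $\liminf_T\|P_T\|<\infty$ almost surely. Lévy's zero-one law gives $\mathbf 1_S=\lim_T\mathbb P(S\mid\mathcal F_T)>0$ almost surely. Let $\gamma\uparrow\Delta_k(E)$. ∎

### Proof of Theorem 1(4)

Fix $0\le\sigma<T$. Put $f(x)=-e^{2x}\mathbf 1_{[\sigma,T]}(x)$ and $\xi=\|f\|_2^{-2}\int f\,dW$. For $\sigma<t\le T$, Gaussian regression gives
$$B_1=B_1'+\xi\phi,\qquad\phi(t,\theta)=-e^{2t}\int_0^{t-\sigma}y^{\theta-1/2}e^{-2y}\log y\,dy,\tag{4.2}$$
where $\xi$ is independent of $(B_1',\mathcal F_\sigma)$.

The function $\phi$ is smooth and strictly positive. Indeed, as a function of its upper limit, the integral decreases from $0$ on $(0,1)$. It then increases to a positive multiple of $(\Gamma'/\Gamma)(\theta+\frac12)-\log2$, which is negative.

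Write $Y(t)=B_1(t,H(t))$. Taking $\xi$ large shows that, for $\sigma<t_1\le T$,
$$\mathbb P(Y>0\text{ on }[t_1,T]\mid\mathcal F_\sigma)>0\quad\text{a.s.}\tag{4.3}$$
With $\sigma=0$ this proves the first assertion.

Now write $U=(u_1,u_2)$. In (4.1) with $E=U$ we may take $I\subset U$, because $\mu_0$ has compact support. Apply (4.3) with $\sigma=0$, then (4.1) with $\sigma=u_1$, then (4.3) with $\sigma=\max I$. We find that, with positive probability, $Y>0$ on $J\setminus U$ and $\dim(Z_k\cap U)\ge\gamma$. Part 1 supplies the upper bound. ∎

### Proof of Corollary 2

For each fixed $t>0$, almost surely $Y(t)\ne0$. By Fubini's theorem, any fixed probability measure on $E$ is almost surely carried by $Z_0$. Frostman's lemma then gives $\dim(Z_0\cap E)=\dim E$ almost surely.

By (1.2), $\mathcal E=Z_{\ge1}\cap E_*$ and $\{t\in J:\alpha_X(t)=h\}=\bigcup_{k\ge0}(Z_k\cap E_{k,h})$. Apply Theorem 1. ∎

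## 5. Preparations for Theorem 3

From now on, $H$ is of Weierstrass type with exponent $\alpha$. For a $q$-adic interval $I=[t_I,t_I+\ell]$ with $\ell\le1$, splitting the series gives
$$H_I(s):=\ell^{-\alpha}H(t_I+\ell s)=H(s)+g_I(s),\qquad s\in[0,1].\tag{5.1}$$
Here $\operatorname{Lip}(g_I)\le\operatorname{Lip}(g)/(q^{1-\alpha}-1)$.

The oscillations of the functions $H_I$ are thus bounded above. They are also bounded below. Otherwise $H$ would be a uniform limit of functions with bounded Lipschitz constants, and its graph would have dimension $1$. Hence, for all intervals of length at most $1$,
$$c_H|I|^\alpha\le\operatorname{osc}(H,I)\le C_H|I|^\alpha.\tag{5.2}$$
In particular $\alpha_H\equiv\alpha$ and $\mathcal E=Z_{\ge1}$.

By (5.1), the graph over every interval $I$ has dimension $2-\alpha$. For $\alpha<a<1$, (2.1) gives $\dim_a\operatorname{Gr}(I)\ge1+a-\alpha$. Conversely, by (5.2) the graph over a bounded interval is covered by $O(\rho^{\alpha-a-1})$ $a$-boxes of width $\rho$. So equality holds, which proves (1.3). By Theorem 1(1), $\dim\mathcal E\le1-\alpha$ almost surely.

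We need three lemmas. The first controls the mass of very flat rectangles.

**Lemma 7.** For each $\eta\in(0,1)$ there is a constant $C$ with the following property. Every $q$-adic interval $I$ of length $\ell\le1$ carries a probability measure $\lambda$ such that
$$\lambda\{t\in I':H(t)\in\Theta\}\le C\,(|I'|/\ell)^{1-\alpha}\,(|\Theta|/\ell^\alpha)^{1-\eta}$$
for all intervals $I',\Theta$ with $|I'|\le\ell$ and $|\Theta|\le|I'|^\alpha$.

*Proof.* We rescale and work with $H_I$ on $[0,1]$. Choose an integer $j_0$ with $\alpha^{j_0}\le\eta\alpha/2$, and put $\eta'=\eta\alpha/(4j_0+2)$.

Let $\lambda_0$ be the time marginal of a Euclidean Frostman measure of exponent $2-\alpha-\eta'$ on $\operatorname{Gr}([0,1])$. The shears defined by the $g_I$ are uniformly bi-Lipschitz. Covering a rectangle by squares therefore gives
$$\lambda_0\{s\in I':H_I(s)\in\Theta\}\le C|I'|^{1-\alpha-\eta'}|\Theta|\qquad\text{if }|\Theta|\ge|I'|.\tag{5.3}$$
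In particular, $\lambda_0(I')\le C|I'|^{1-\eta'}$.

Remove every half-open dyadic interval $I'$ with $\lambda_0(I')<c|I'|^{1+\eta'}$. For small $c$, the remaining set $G$ has mass at least $1/2$. Let $\lambda$ be $\lambda_0$ conditioned on $G$.

For dyadic lengths $r\le\rho\le1$, let $n(\rho,r)$ be the largest number of dyadic intervals of length $r$ that meet $G$, lie in a common dyadic interval of length $\rho$, and have $H_I$-images meeting a common interval of length $r^\alpha$. Passing to ancestors shows that
$$n(\rho,r)\le n(\rho,r')\,n(r',r)\qquad(r\le r'\le\rho).$$
The intervals counted have mass at least $cr^{1+\eta'}$, and their images lie in one interval of length $O(r^\alpha)$. So (5.3) gives
$$n(\rho,r)\le C(\rho/r)^{1-\alpha}r^{-2\eta'}\qquad\text{if }\rho\le2r^\alpha.$$

For general $r\le\rho$, put $r_0=r$. Let $r_{j+1}$ be the minimum of $\rho$ and the dyadic length in $[r_j^\alpha,2r_j^\alpha)$. Then $n(\rho,r_{j_0})\le\rho/r_{j_0}\le r^{-\eta\alpha/2}$. Multiplying the bounds along this chain gives
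$$n(\rho,r)\le C(\rho/r)^{1-\alpha}r^{-2j_0\eta'-\eta\alpha/2}.$$
Each counted interval has mass at most $Cr^{1-\eta'}$, so their total mass is at most $C\rho^{1-\alpha}(r^\alpha)^{1-\eta}$. Rounding $|I'|$ and $|\Theta|^{1/\alpha}$ up to dyadic lengths finishes the proof. ∎

Let $\mu$ be the lift of $\lambda$ to the graph of $H$, and let $a>\alpha$. For an $a$-box $Q$ of width $\rho\le\ell$ and an interval $I'\subset I$, Lemma 7 and (5.2) give
$$\mu(Q)\le C\ell^{-1}\rho^{D}\quad\text{with }D=1-\alpha+a-\eta,\qquad\quad\lambda(I')\le C(|I'|/\ell)^{1-\eta}.\tag{5.4}$$

The second lemma shows that a typical level is crossed polynomially often.

**Lemma 8.** Let $F$ be continuous on a compact interval $U'$. Suppose that, for some $c>0$,
$$c|I|^\alpha\le\operatorname{osc}(F,I)\le C_*c|I|^\alpha\qquad\text{for all intervals }I\subset U'.$$
There is an integer $m=m(\alpha,C_*)\ge4$ with the following property. For almost every $y\in F(U')$ and infinitely many $n$, there are at least $2^{n/(2m)}$ non-overlapping intervals that $F$ maps onto $[y-m^{-n-1},y+m^{-n-1}]$.

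*Proof.* Choose an integer $j$ with $j^{1-\alpha}\ge3C_*$, and put $m=2j$. For a closed $m$-adic interval $\Theta\subset F(U')$, let $n(\Theta)$ be the largest number of non-overlapping compact intervals $I$ with $F(I)=\Theta$. This number is finite and positive. If $F(I)$ contains a compact interval, then some subinterval of $I$ is mapped exactly onto it. So $n(\Theta')\ge n(\Theta)$ for each of the $m$ children $\Theta'$ of $\Theta$.

Cut each of the $n(\Theta)$ intervals into $j$ equal pieces. The image of each piece has length at least $|\Theta|j^{-\alpha}/C_*\ge6|\Theta|/m$, so it contains at least four children. Hence $\sum_{\Theta'}n(\Theta')\ge4j\,n(\Theta)=2m\,n(\Theta)$. We can therefore mark one child with $n(\Theta')\ge2n(\Theta)$.

Let $\Theta_n(y)$ be the $m$-adic interval of length $m^{-n}$ containing $y$. By the law of large numbers, for almost every $y\in F(U')$ these intervals are marked with asymptotic frequency $1/m$. Thus $n(\Theta_n(y))\ge2^{n/(2m)}$ for large $n$. Also, for almost every $y$, the $(n+1)$-st digit is infinitely often different from $0$ and $m-1$. For such $n$, we have $\Theta_n(y)\supset[y-m^{-n-1},y+m^{-n-1}]$. ∎

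The third lemma controls the influence of the past at random times. Integration by parts, as in [Ba, Section 2], gives for $t\ge0$ and $r,s>0$
$$B(t+rs,\theta)=B(t,\theta)+r^\theta\big(\Psi_{t,r}(s,\theta)+R_{t,r}(s,\theta)\big).\tag{5.5}$$
Here, with $w(x)=r^{-1/2}(W(t+rx)-W(t))$,
$$\Psi_{t,r}(s,\theta)=(\theta-\tfrac12)\int_0^\infty\big[(s+y)^{\theta-3/2}-y^{\theta-3/2}\big]w(-y)\,dy,$$
$$R_{t,r}(s,\theta)=s^{\theta-1/2}w(s)+(\theta-\tfrac12)\int_0^sy^{\theta-3/2}\big(w(s-y)-w(s)\big)\,dy.$$
The field $R_{t,r}$ is the field $R^0$ built from $w$. All terms are continuous in their parameters, so almost surely (5.5) holds for all parameters simultaneously.

**Lemma 9.** Let $\Lambda\subset(0,1)$ be compact, and put $\|\Psi\|_*=\sup_{[1,2]\times\Lambda}(|\Psi|+|\partial_\theta\Psi|)$. Almost surely, for all $t\ge0$,
$$\liminf_{r\to0}\|\Psi_{t,r}\|_*<\infty.$$

*Proof.* Restrict $t$ to a bounded interval, and put $\omega_t(z)=e^{z/2}(W(t-e^{-z})-W(t))$. The substitution $y=e^{x-z}$ gives, for some $c>0$,
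$$\|\Psi_{t,e^{-x}}\|_*\le C\int_{\mathbb R}e^{-c|x-z|}|\omega_t(z)|\,dz.$$
By Lévy's modulus of continuity and the law of the iterated logarithm, $|\omega_t(z)|=O(1+|z|)$ uniformly in $t$. Hence
$$\int_0^n\|\Psi_{t,e^{-x}}\|_*\,dx\le C\int_0^n|\omega_t(z)|\,dz+O(n).$$
By Cauchy–Schwarz, it suffices to show that $\int_0^n\omega_t^2=O(n)$ uniformly in $t$.

For fixed $t$, the process $\omega_t$ is centred Gaussian with covariance $e^{-|z-z'|/2}$. Its covariance operator on $L^2[0,n]$ has trace $n$ and norm at most $4$. Diagonalising it gives $\mathbb E\exp(\frac1{16}\int_0^n\omega_t^2)\le e^{n/8}$, so
$$\mathbb P\Big(\int_0^n\omega_t^2>100n\Big)\le e^{-6n}.$$
The Borel–Cantelli lemma gives the required bound on the grids $e^{-2n}\mathbb Z$. Since $W$ is locally $\frac13$-Hölder, moving $t$ by at most $e^{-2n}$ changes $\omega_t$ on $[0,n]$ by $O(e^{n/2-2n/3})$. This proves the bound for all $t$. ∎

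## 6. Proof of Theorem 3

We have proved (1.3) and the bound $\dim\mathcal E\le1-\alpha$. It remains to prove that, almost surely:

- **(I)** every open interval that meets $Z_1$ meets it in dimension at least $1-\alpha$;
- **(II)** $Z_{\ge1}\cup\{0\}$ is contained in the closure of $Z_1$.

In this section, Proposition 5 is always used with $k=1$.

Take (4.2) with $\sigma=0$ and an arbitrary integer $T$. For $0<t<T$ put
$$\Phi=-B_1'/\phi,\qquad F(t)=\Phi(t,H(t)).$$
Then $B_1=\phi\,(\xi-\Phi)$. So $N(t)$ is the order of vanishing of $\Phi(t,\cdot)-\xi$ at $H(t)$. The field $\Phi$ satisfies the estimates (2.2), and $\xi$ has a density and is independent of $\Phi$.

### Proof of (I)

Put $C_*=4C_H/c_H$, and take $m$ from Lemma 8. Set
$$r_n=m^{-n/\alpha},\qquad\kappa=\frac{\alpha\log2}{2m\log m},\qquad\text{so that}\qquad2^{n/(2m)}=r_n^{-\kappa}.$$
Fix a small $\eta>0$ with $4\eta/\alpha<\kappa$ and $\gamma:=1-\alpha-2\eta>0$. Let $U\subset(0,T)$ be a compact rational interval with $|U|\le1$, so short that
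$$H(U)\subset\Lambda\subset(a,b),\qquad a>\alpha,\qquad b-a\le\eta.$$
Norms are taken on $U\times\Lambda$. It suffices to show that almost surely $\dim(Z_1\cap U)\ge\gamma$ whenever $Z_1$ meets the interior of $U$.

Fix an integer $L\ge1$. For $r=r_n$, put
$$t_i=ir,\qquad I_i=[t_i+r,\ t_i+(L+2)r],\qquad P_i=\mathbb E[B_1\mid\mathcal F_{t_i}].$$
We consider only indices with $[t_i,t_{i+L+2}]\subset U$. Call $i$ *promising* if
$$\|P_i\|\le L,\qquad|B_2(t_i,H(t_i))|\ge1/L,\qquad P_i(t,H(t))=0\text{ for some }t\in I_i.$$
This event belongs to $\mathcal F_{t_i}$. Let $\Pi_n$ be the number of promising indices.

**Step 1.** *Almost surely, if $Z_1$ meets the interior of $U$, then $\limsup_nr_n^\kappa\Pi_n>0$ for some $L$.*

Let $t^*$ be such a point, and put $\beta=\partial_\theta\Phi(t^*,H(t^*))\ne0$. Since $a>\alpha$,
$$F(t)-F(s)=\beta(H(t)-H(s))+o(|t-s|^\alpha)\qquad(s,t\to t^*).$$
So there is a rational interval $U'\ni t^*$, inside the interior of $U$, on which $F$ satisfies the hypothesis of Lemma 8 and $B_2(t,H(t))\ne0$.

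There are countably many rational intervals, and $\xi$ has a density and is independent of $F$. Hence, almost surely, the conclusion of Lemma 8 holds at $y=\xi=F(t^*)$. For infinitely many $r=r_n$, we obtain at least $r^{-\kappa}$ non-overlapping subintervals of $U'$ on each of which $Y$ takes a value above $cr^\alpha$ and a value below $-cr^\alpha$. If $L$ is large, their lengths lie in $[r/L,Lr]$. Each of them then lies in some $I_i$, and each $I_i$ contains at most $L(L+1)$ of them.

By Doob's maximal inequality, $\sup_{n,i}\|P_i\|<\infty$ almost surely. Since $P_i$ and $B_1$ agree at time $t_i$, they differ by $O(r^a)=o(r^\alpha)$ on $I_i\times\Lambda$. Thus $P_i(t,H(t))$ changes sign on every $I_i$ that contains one of our subintervals. For large $L$ and small $r$, all these indices are promising.

**Step 2.** *Let $S_i=\{\dim(Z_1\cap I_i)\ge\gamma\}$. There is $c>0$, independent of $n$ and $i$, such that for large $n$,*
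$$\mathbb P(S_i\mid\mathcal F_{t_i})\ge c\,r^{4\eta/\alpha}\qquad\text{whenever $i$ is promising.}$$

Given $\mathcal F_{t_i}$, the field $V=B_1$ is a model field on $I_i\times\Lambda$, with mean $P_i$ and $\delta=r$. Choose a $q$-adic interval $I\subset I_i$ of length $\ell\in(r^{b/\alpha}/q,\ r^{b/\alpha}]$, within distance $\ell$ of a zero of $P_i(t,H(t))$. Put $A=\operatorname{Gr}(I)$, and take $\mu$ from (5.4).

For $p\in A$ we have $|P_i(p)|\le C\ell^\alpha\le Cr^b$. The conditional standard deviation of $V(p)$ lies between $cr^b$ and $Cr^a$. Hence $m_1\ge cr^{-a}$, and $\zeta$ is bounded when $|V(p)|\le r^b$.

Apply (2.4) with the norm on $U\times\Lambda$. It gives an $M\ge2L$, independent of $r$ and $i$, such that $\|V\|\le M$ has probability at least $1/2$ given $V(p)=x$, for $|x|\le r^b$. On that event, and for small $r$,
$$|\partial_\theta V(p)|\ge|B_2(t_i,H(t_i))|-CMr^\alpha\ge1/M.$$
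So $M$ is admissible.

We have $D-b\ge\gamma$, and bound (a) of Proposition 5 gives
$$m_2\le Cr^{-b}\ell^{D-b-1}\le Cr^{-b}\ell^{-\alpha-2\eta}\le Cr^{-2b-2\eta/\alpha}.$$
Therefore $m_1^2/(4m_2)\ge cr^{2(b-a)+2\eta/\alpha}\ge cr^{4\eta/\alpha}$.

**Step 3.** Note that $S_i\in\mathcal F_{t_{i+L+2}}$. Fix a residue class of indices modulo $L+2$. Let $A_i\in\mathcal F_{t_i}$ be the event that no earlier $S_j$ in this class occurs. The events $A_i\cap S_i$ are disjoint, so Step 2 gives
$$1\ge\sum_i\mathbb P(A_i\cap S_i)\ge c\,r^{4\eta/\alpha}\sum_i\mathbb P(A_i\cap\{i\text{ is promising}\}).$$
On $\mathcal B=\{\dim(Z_1\cap U)<\gamma\}$, every $A_i$ occurs. Summing over the residue classes gives $\mathbb E[\Pi_n\mathbf 1_{\mathcal B}]\le Cr_n^{-4\eta/\alpha}$.

Since $4\eta/\alpha<\kappa$, the series $\sum_nr_n^\kappa\Pi_n$ converges almost surely on $\mathcal B$, for every $L$. By Step 1, almost surely on $\mathcal B$ the set $Z_1$ misses the interior of $U$. This proves (I).

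### Proof of (II)

Let $t^*>0$ have order $N(t^*)=d\ge2$.

**Case 1: $d\alpha<H(t^*)$.** Let $U\subset(0,T)$ be a rational open interval containing $t^*$, and put
$$O_U=F\big(\{t\in U:\partial_\theta\Phi(t,H(t))\ne0\}\big).$$
Write $h(t)=H(t)-H(t^*)$. By (2.2) and Taylor's formula, there is $\beta\ne0$ such that, uniformly on $[t^*,t^*+r]$,
$$F(t)-\xi=\beta h(t)^d+o(r^{d\alpha}),\qquad\partial_\theta\Phi(t,H(t))=d\beta h(t)^{d-1}+o(r^{(d-1)\alpha}).$$
By (5.2), there is a subinterval on which $|h|$ has range exactly $[c_Hr^\alpha/4,\ c_Hr^\alpha/2]$. For small $r$, we have $\partial_\theta\Phi(t,H(t))\ne0$ on this subinterval. Its image under $F$ is an interval of length at least $cr^{d\alpha}$, lying within $O(r^{d\alpha})$ of $\xi$. Thus $O_U$ has positive lower density at $\xi$.

By Lebesgue's density theorem, $O_U$ has density zero at almost every point outside $O_U$. Since $\xi$ has a density and is independent of $O_U$, almost surely the existence of such a $t^*$ implies $\xi\in O_U$. This means that $Z_1\cap U\ne\emptyset$.

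**Case 2: $d\alpha\ge H(t^*)$, and the time $0$.** The set $C_d=\{t>0:N(t)\ge d,\ H(t)\le d\alpha\}$ is closed in $(0,\infty)$. Its first entrance times after positive rational times are stopping times, and the finite ones are dense in $C_d$.

Let $\tau$ be one of these stopping times, or let $\tau=0$. It suffices to show that $\tau\in\overline{Z_1}$ almost surely on $\{\tau<\infty\}$. By Taylor's formula, or because $B_1(0,\cdot)=0$, we have
$$B_1(\tau,H(\tau+x))=O(x^{H(\tau)})\qquad(x\downarrow0).\tag{6.1}$$

We work conditionally on $\mathcal F_\tau$. Choose a compact neighbourhood $\Lambda\subset(a,b)$ of $H(\tau)$ and $\eta>0$ such that
$$a>\alpha,\qquad D=1-\alpha+a-\eta>b,\qquad1-\eta>b.$$
For small $r$, (5.5) and the strong Markov property show that
$$V(s,\theta)=\frac{B_1(\tau+rs,\theta)}{r^\theta\log r}$$
is a model field on $[1,2]\times\Lambda$. It has $\sigma=0$, $\delta=1$, $(u,v)=(1,1/\log r)$, and mean
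$$P_r=\frac{B_1(\tau,\theta)}{r^\theta\log r}+\Big(1+\frac{\partial_\theta}{\log r}\Big)\Psi_{\tau,r}.$$

Put $A=\{(s,H(\tau+rs)):s\in[1,2]\}$. By (5.2), $r^{H(\tau)-H(\tau+rs)}\to1$ uniformly in $s$. So (6.1) and Lemma 9 give a sequence $r\to0$, determined by $\mathcal F_\tau$, along which $P_r$ is bounded on $A$. The variance of $V(p)$ is bounded above and below. Hence $m_1\ge c>0$ along this sequence. By Lemma 6 there is an admissible $M$, which may depend on $r$.

Choose a $q$-adic interval in $[\tau+r,\tau+2r]$ of length at least $r/(2q)$. Take its measure from Lemma 7 and transport it to $A$. By (5.4), the transported measure satisfies the box condition with exponent $D$, with a constant depending on $r$. Its time marginal gives mass at most $C|I'|^{1-\eta}$ to each interval $I'$, with $C$ independent of $r$.

Since $1-\eta>b$, bound (b) of Proposition 5 gives $m_2\le C$, independently of $r$ and $M$. Thus, along our sequence,
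$$\mathbb P\big(Z_1\cap[\tau+r,\tau+2r]\ne\emptyset\ \big|\ \mathcal F_\tau\big)\ge c>0.$$
So $Z_1$ accumulates at $\tau$ from the right with positive conditional probability. Given $\mathcal F_\tau$, this event lies in the germ $\sigma$-field of the Brownian motion $W(\tau+\cdot)-W(\tau)$. By Blumenthal's zero-one law, its conditional probability is one.

This proves (II) and completes the proof of Theorem 3. ∎

## References

[A] A. Ayache, *Continuous Gaussian multifractional processes with random pointwise Hölder regularity*, J. Theoret. Probab. 26 (2013). Numbering follows the long version, arXiv:1109.1617.

[Ba] P. Balança, *Some sample path properties of multifractional Brownian motion*, Stochastic Process. Appl. 125 (2015); arXiv:1408.0317.

[BHR] B. Bárány, M. Hochman, A. Rapaport, *Hausdorff dimension of planar self-affine sets and measures*, Invent. Math. 216 (2019), 601–659.

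[EH] M. Erraoui, Y. Hakiki, *Hitting probabilities for fractional Brownian motion with deterministic drift*, arXiv:2112.02085.

[EJV] C. Esser, S. Jaffard, B. Vedel, *Gaussian processes with random pointwise regularity*, arXiv:2611.16465.

[He] E. Herbin, *From N-parameter fractional Brownian motions to N-parameter multifractional Brownian motions*, Rocky Mountain J. Math. 36 (2006); arXiv:math/0503182.

[Ho] J. D. Howroyd, *On dimension and on the existence of sets of finite positive Hausdorff measure*, Proc. London Math. Soc. 70 (1995).

[K] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985.

[KX] D. Khoshnevisan, Y. Xiao, *Brownian motion and thermal capacity*, Ann. Probab. 43 (2015).

[PS] Y. Peres, P. Sousi, *Dimension of fractional Brownian motion with variable drift*, Probab. Theory Related Fields 165 (2016); arXiv:1310.7002.

[RS] H. Ren, W. Shen, *A dichotomy for the Weierstrass-type functions*, Invent. Math. 226 (2021); arXiv:2007.04312.

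[S] W. Shen, *Hausdorff dimension of the graphs of the classical Weierstrass functions*, Math. Z. 289 (2018); arXiv:1505.03986.

[TW] S. J. Taylor, N. A. Watson, *A Hausdorff measure classification of polar sets for the heat equation*, Math. Proc. Cambridge Philos. Soc. 97 (1985).
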